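# Intertwiners, the Coxeter Element and Positivity in Higher Rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** The intertwiners attached to generalised Dynkin diagrams of type $SU(N)$ are studied. For $N=2$, Dorey deduced their non-negativity from the geometry of root systems, and asked what lies behind the same property in higher rank. His formula and positivity theorem are extended here to every $SU(3)$ graph whose adjacency polynomial factorises. This gives an unbounded number of non-negative integer representations of the $SU(3)$ fusion rules as the level varies. For every $N\ge4$, on the other hand, a graph is constructed which obeys the usual axioms but has a negative intertwiner. Whether the axioms imply positivity is thereby decided for all $N\neq3$.

## 1. Introduction

Take a critical lattice model on a cylinder, with boundary conditions $a$ and $b$ at the ends. Its partition function is expected to expand in characters as
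$$Z_{ab}\sim\sum_\lambda V^\lambda_{ab}\,\chi_\lambda ,\tag{1.1}$$
where the coefficients count representations [1,2]. In the approach of Di Francesco and Zuber [3] (see also [4]), the starting point is a graph, and the intertwiners $V^\lambda$ are computed from its spectrum. Their non-negativity then has to be proved.

To be precise, fix a Coxeter number $h>N$ and a level $k=h-N$. Call a set $x=\{x_1,\dots,x_N\}$ of unit complex numbers *regular* if they are distinct and have equal $h$-th powers. The *principal* set is
$$x^\circ=\{q^{N-1},q^{N-3},\dots,q^{1-N}\},\qquad q=e^{i\pi/h}.$$
An *$SU(N)$ graph* is a family $G_1,\dots,G_{N-1}$ of commuting non-negative integer matrices, with $G_1$ connected and $G_p^T=G_{N-p}$, such that:

1. The joint eigenvalues are the elementary symmetric functions $e_p(x)$ of regular sets with $\prod x_i=1$, and $x^\circ$ occurs exactly once.
2. The vertices have colours in $\mathbf Z_N$, and $G_p$ raises the colour by $p$.
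3. Some involution $c$ of the vertices negates colours and satisfies $cG_pc=G_p^T$.

These are the class II graphs of Zuber [5, §1.2]; compare [6, §2.2]. With $\psi^x$ an orthonormal joint eigenbasis and $s_\lambda$ a Schur function,
$$V^\lambda_{ab}=\sum_x s_\lambda(x)\,\psi^x_a\overline{\psi^x_b},\tag{1.2}$$
where the partition $\lambda$ has fewer than $N$ rows and $\lambda_1\le k$. These matrices are integer polynomials in the $G_p$, and they represent the level $k$ fusion rules. If they are all non-negative, the graph is called a *nimrep*.

For $N=2$ the graphs are the $ADE$ diagrams. Dorey [7] proved that they are all nimreps by writing (1.2) as the inner product of a fundamental weight with a positive root. He closed by asking for a geometry behind the higher-rank examples, whose non-negativity had been observed case by case.

Ocneanu later generalised the inner product formula to systems of 'higher roots' [8,9]. These are built from module categories, where non-negativity holds from the outset. It likewise holds for graphs realised by subfactors [10], and the standard $SU(3)$ graphs have been realised by solving cell equations graph by graph [8,11]. Elsewhere it is imposed as an extra axiom [12,13]. I know of no earlier work deciding whether conditions 1–3 imply it for any $N>2$.

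This paper establishes two results.

**(A)** *Suppose that, for an $SU(3)$ graph, $1+G_1z+G_2z^2+z^3=(1+uz)(1+Bz+\delta z^2)$ with commuting non-negative integer matrices $u,B,\delta$. Then every $V^\lambda_{ab}$ is the inner product of a fundamental weight with an explicit sum of positive roots of a simply-laced root system. In particular, the graph is a nimrep.*

**(B)** *For every $N\ge4$ there is an $SU(N)$ graph with some $V^\lambda_{ab}=-1$. For $N=6$, $N=8$ and all $N\geq10$, and any given $M$, it can be chosen so that every intertwiner with $|\lambda|\le M$ is non-negative.*

The $SU(3)$ graphs which do not factorise are not settled here. Section two collects the tools, and sections three and four prove (A) and (B).

## 2. Geometrical and spectral details

Throughout, the entry $M_{ab}$ of a matrix is the coefficient of $b$ in the image of $a$. Standard facts about Schur functions are taken from [14].

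Let $A$ be the adjacency matrix of an $ADE$ diagram with Coxeter number $g$, and define $U_n(A)$ by $\sum_nU_n(A)z^n=(1-Az+z^2)^{-1}$. Two-colour the nodes, with $\epsilon_a=0$ for black and $\epsilon_a=1$ for white. Let $w=w_\bullet w_\circ$ be the corresponding Coxeter element, $\varpi_a$ the fundamental weights, and $\phi_b=(1-w^{-1})\varpi_b$. Dorey's result [7, §3] is that
$$U_n(A)_{ab}=(\varpi_a,w^{-j}\phi_b)\qquad\text{if } n=2j+\epsilon_a-\epsilon_b,\tag{2.1}$$
that the other entries vanish, and that the root in (2.1) is positive for $0\le n\le g-2$.

The eigenvalues of $A$ are $y+y^{-1}$, with $y=e^{i\pi s/g}$ and $s$ an exponent. Hence
$$U_{g-1}(A)=0,\qquad U_{2g-2-n}(A)=-U_n(A),\tag{2.2}$$
and $U_{g-2}(A)=1$ if all exponents are odd. Also, if $a$ is an end node at distance $\ell$ from the branch node, then
$$U_n(A)_{aa}=0\qquad(1\le n\le2\ell+1).\tag{2.3}$$
Indeed, closed walks of these lengths from $a$ are the same as on a half-line, where $U_n$ sends the end node to the node at distance $n$.

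### Relaxing the determinant

It is convenient to drop the condition $\prod x_i=1$. A *$U(N)$ graph* will mean a polynomial
$$E(z)=1+E_1z+\dots+E_Nz^N$$
whose coefficients are commuting, normal, non-negative integer matrices. Its joint eigenvalues must be $\prod_i(1+x_iz)$ with $x$ regular, and it must have a strictly positive joint eigenvector with $x=x^\circ$. A *conjugation* is an involution $c$ of the vertices with $cE_pc=E_p^T$. Formula (1.2) defines $V^\lambda$ for every partition, and
$$\sum_{p\ge0}V^{(p)}z^p=E(-z)^{-1}.\tag{2.4}$$

The integer matrices $E_N$ and $J=V^{(k+1,1^{N-1})}$ have eigenvalues $\prod x_i$ and $(-1)^{N-1}x_1^h$, the latter by the Weyl formula. They are therefore orthogonal. Since they fix a positive vector, both are permutations.

A $U(N)$ graph with a conjugation fixing a vertex $a$ yields an $SU(N)$ graph as follows. Adjoin a commuting symbol $\theta$ with $\theta^N=E_N^{-1}$. Take as vertices the $\theta^jb$ with $0\le j<N$, of colour $j$, and put
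$$G_p=\theta^pE_p,\qquad c(\theta^jb)=\theta^{-j}c(b).\tag{2.5}$$
The spectrum consists of the regular sets $\zeta x$ with $\zeta^N\prod x_i=1$, which gives $G_p^T=G_{N-p}$. Repeating the positive eigenvector in each colour gives a positive principal eigenvector $\psi$.

Only connectedness and the multiplicity of $x^\circ$ remain. Among choices of $N$ vertices of a regular $h$-gon, the real part of the sum is maximised by consecutive ones, and their sum has modulus $e_1(x^\circ)$. Thus for regular $x$,
$$\mathrm{Re}\,e_1(x)\le e_1(x^\circ),\quad\text{with equality only if }x=x^\circ.\tag{2.6}$$
The restriction of $\psi$ to a component of $G_1$ has $G_1$-eigenvalue $e_1(x^\circ)$. By (2.6) it is an eigenvector of every $G_p$, so the non-negative matrices $G_p$ preserve the components. By the Perron–Frobenius theorem, $x^\circ$ occurs once on each component.

The component containing $a$ is stable under $c$, and so is an $SU(N)$ graph. Its intertwiners are the restrictions of $\theta^{|\lambda|}V^\lambda$. In particular, *a negative entry in row $a$ survives the passage from $U(N)$ to $SU(N)$.*

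### Fermions and doubling

The basic $U(n)$ graph has a well-known fermionic description [15,16]. Let $n<h$. Take vectors $v_l$ with $v_{l+h}=(-1)^{n-1}Qv_l$, and let $S$ be the shift $v_l\mapsto v_{l+1}$. The $n$-th exterior power has the basis
$$|\mu\rangle=v_{\mu_1+n-1}\wedge\dots\wedge v_{\mu_n},$$
where $\mu$ lies in the box with $n$ rows and $h-n$ columns. Let $X^\nu(Q)$ be the matrix of $s_\nu(S_1,\dots,S_n)$, with $S_i$ acting on the $i$-th factor. Four properties are needed.

- **(a)** For $|Q|=1$ the shift is unitary. The $X^\nu(Q)$ are therefore normal, with joint eigenvalues $s_\nu(\xi)$, where $\xi$ runs over the $n$-element sets of $h$-th roots of $(-1)^{n-1}Q$. At $Q=1$ the principal set has the positive eigenvector with components $s_\mu(\xi^\circ)$.
- **(b)** By the Weyl formula, $s_\nu$ sends $|\emptyset\rangle$ to $|\nu\rangle$ if $\nu$ is in the box. Otherwise the result is zero or $\pm Q^d|\mu\rangle$ with $|\mu|<|\nu|$.
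- **(c)** For $\nu$ in the box, the entries of $X^\nu(Q)$ are polynomials in $Q$ with non-negative integer coefficients. They are the structure constants of the quantum cohomology of the Grassmannian [15].
- **(d)** Replacing each index $l$ by $n-1-l$ and reversing the factors permutes the vectors $Q^d|\mu\rangle$. This operation fixes $|\emptyset\rangle$ and inverts $Q$ and $S$, so it supplies a conjugation.

Now take a $U(N)$ graph $E(z)$ of Coxeter number $h$, choose $n=N\pm1$ with $n<h$, and substitute the permutation $J$ for $Q$. On the vertices $(b,\mu)$, set
$$E'(z)=E(z)\sum_{p=0}^nX^{(1^p)}(J)\,z^p.\tag{2.7}$$
The coefficients are non-negative by (c). By (a), the spectrum consists of unions $x\cup\xi$ with
$$\xi_j^h=(-1)^{n+N}x_i^h=-x_i^h .$$
These unions are regular for Coxeter number $2h$, and the two principal sets interlace to form the new principal set. Hence $E'$ is a $U(2N\pm1)$ graph of Coxeter number $2h$. If $E$ has a conjugation fixing $a$, then $cJc=J^{-1}$, and (d) extends it to a conjugation fixing $(a,\emptyset)$.

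In terms of Littlewood–Richardson coefficients, the new intertwiners are
$$V'^{\lambda}=\sum_{\mu,\nu}c^\lambda_{\mu\nu}V^\mu X^\nu(J).\tag{2.8}$$
If $\lambda$ is in the box, so is every $\nu$ in this sum. Property (b) then gives
$$V'^{\lambda}_{(a,\emptyset),(b,\emptyset)}=V^\lambda_{ab}.\tag{2.9}$$

## 3. Consequences for SU(3)

Assume the factorisation in (A). Since $u\delta=1$, the matrix $u$ is a permutation. Comparing $G_1=B+u$ with $G_1^T=G_2=uB+u^{-1}$ gives
$$B^T=uB.\tag{3.1}$$
By (2.6), the principal eigenvector $\psi$ is the Perron–Frobenius vector of $G_1+G_2$. It is therefore fixed by $u$, and
$$B\psi=B^T\psi=2\cos(2\pi/h)\,\psi .$$

Take a black and a white copy of each vertex, and join them according to
$$A=\begin{pmatrix}0&B\\B^T&0\end{pmatrix}.$$
This bipartite graph has the positive eigenvector $(\psi,\psi)$, with eigenvalue $2\cos(2\pi/h)<2$. Each of its components is therefore an $ADE$ diagram [17], of Coxeter number $g=h/2$. This supplies the root system.

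Let $R_n$ be the block of $U_n(A)$ with black rows, and with black or white columns as $n$ is even or odd. By (2.1),
$$(R_n)_{ab}=(\varpi_a,\beta_{n,b}),\qquad\beta_{n,b}=w^{-\lceil n/2\rceil}\phi_b ,\tag{3.2}$$
where $a$ and $b$ carry the colours just specified. The root $\beta_{n,b}$ is positive for $0\le n\le g-2$.

The Chebyshev recursion reads $R_{n+1}=R_nB-R_{n-1}$ for even $n$, and the same with $B^T$ for odd $n$. By (3.1), the matrices $W_n=u^{-\lfloor n/2\rfloor}R_n$ obey
$$W_{n+1}=BW_n-\delta W_{n-1},\qquad W_0=1,\quad W_1=B.$$
They are thus the complete symmetric functions belonging to the quadratic factor.

Write $[p,r]$ for the weight with Dynkin labels $p,r$, that is, $\lambda=(p+r,r,0)$. The branching rule from $U(3)$ to $U(2)\times U(1)$ gives
$$V^{[p,r]}=\sum_{i=0}^p\sum_{j=0}^ru^{p-i+j}\delta^{r-j}W_{i+j}.$$
With $d=i-j$ and $n=i+j$, this becomes
$$V^{[p,r]}=\sum_{d=-r}^p\ \sideset{}{'}\sum_{n=|d|}^{n_d}R_n\,u^{p-r-\lfloor3d/2\rfloor},\qquad n_d=\min(2p-d,\,2r+d),\tag{3.3}$$
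where the prime means that $n$ increases in steps of two.

The terms with $n\ge g$ lie beyond Dorey's range and have the wrong sign. To remove them, first note that the Weyl formula gives
$$JV^{[p,r]}=V^{[k-p-r,\,p]}.\tag{3.4}$$
So the three labels $p$, $r$ and $k-p-r$ can be rotated, at the cost of permuting columns. Their sum is $2g-3$, so at most one exceeds $g-2$. It is therefore enough to treat $p,r\le g-2$.

In that case
$$|d|+n_d\le2\max(p,r)\le2g-4 .$$
Whenever an inner sum in (3.3) contains some $n\ge g$, it therefore also contains $2g-2-n$. These two terms cancel by (2.2), and $R_{g-1}$ vanishes. What remains is
$$\boxed{\;V^{[p,r]}_{ab}=\Bigl(\varpi_a,\ \sum_{d=-r}^p\ \sideset{}{'}\sum_{n=|d|}^{\min(n_d,\,2g-4-n_d)}\beta_{n,b_d}\Bigr)\;}\tag{3.5}$$
where $b_d$ is the vertex sent to $b$ by $u^{p-r-\lfloor3d/2\rfloor}$. The upper limit never exceeds $g-2$, so every root in (3.5) is positive. This proves (A).

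### Examples

Start from any $ADE$ diagram with $g\geq3$, adjacency matrix $A$ and root system $\Phi$. Applying (2.7) to $1+Az+z^2$ with $n=1$ gives
$$E'(z)=(1+Az+z^2)(1+Sz),\qquad S^g=J,\tag{3.6}$$
on $g\cdot\mathrm{rank}\,\Phi=|\Phi|$ vertices.

After colouring as in (2.5), the spectrum consists of sets $\zeta\{y,y^{-1},\xi\}$ with $\xi^g=-y^g$. In a principal set $\xi$ must be the middle element, which forces $\zeta=\xi=\pm1$. Each sign occurs once, so there are two components, exchanged by $S$. Each $ADE$ diagram thus gives an $SU(3)$ nimrep at level $2g-3$, with as many vertices of each colour as there are positive roots. For $E_8$ this is a graph with 360 vertices at level 57.

For the diagram $D_{g/2+1}$ with $g\equiv2\pmod4$, all exponents are odd and $y^g=-1$. The factor $S$ in (3.6) can then be replaced by an independent cyclic permutation of any order $m$ dividing $g/2$, and the spectrum stays regular. Since $m$ is odd, $\xi=-1$ does not occur. The coloured graph is therefore connected, with $3m(g/2+1)$ vertices.

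Hence *the number of inequivalent $SU(3)$ nimreps at level $2g-3$ is at least the number of divisors of $g/2$*, and this is unbounded. By contrast, the standard list [11] has a bounded number of graphs at each level. A proliferation of nimreps was anticipated by Gannon [13], and the lowest levels are classified in [18], but I have not found these general families in the literature.

## 4. Negative intertwiners beyond SU(3)

In higher rank the negative terms produced by (2.2) need not cancel. By section two, the first part of (B) follows once there is a $U(N)$ graph with an entry $-1$ in the row of a vertex fixed by a conjugation. The examples are as follows, with $n\ge3$ and $t\ge n$ odd.

| $N$ | built from | $h$ | $\lambda$ |
|---|---|---|---|
| $4$ | $E_7$, $D_4$ | $18$ | $(6)$ |
| $5$ | $E_8$, $A_{14}$, a 4-cycle | $60$ | $(15)$ |
| $2n$ | $D_{3t+1}$, $n$ fermions | $6t$ | $(2t,2t,2t)$ |
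| $7,\ 9$ | doubling $N=4$ | $36$ | $(6)$ |
| $4n\pm1$ | doubling $N=2n$ | $12t$ | $(2t,2t,2t)$ |

In each case $\lambda$ has fewer than $N$ rows and $\lambda_1\le h-N$.

### The case N = 4

Let $A$ and $C$ be the adjacency matrices of $E_7$ and $D_4$, and let $\sigma$ rotate the three end nodes of $D_4$. Then $\sigma C=C\sigma=C$ and $C^3=3C$. Put
$$E(z)=(1+Az+z^2)\otimes(1+Cz+\sigma z^2).\tag{4.1}$$

The first factor contributes the numbers $e^{\pm i\pi s/18}$ with $s=1,5,7,9,11,13,17$. These have order 36 or 4. The joint eigenvalues of $(C,\sigma)$ are $(\pm\sqrt3,1)$ and $(0,e^{\pm2\pi i/3})$, and in each case the second factor contributes two distinct roots of unity of order 12. The four numbers are therefore distinct, and all have 18th power $-1$.

On the product of the Perron–Frobenius vectors they are $q^{\pm1}$ and $q^{\pm3}$, with $q=e^{i\pi/18}$. So (4.1) is a $U(4)$ graph with $h=18$. Exchanging two end nodes of $D_4$ is a conjugation.

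The inverse of the second factor expands as
$$(1-Cz+\sigma z^2)^{-1}=1+Cz+(C^2-\sigma)z^2+Cz^3+\sigma^2z^4-z^6+O(z^7).$$
Let $a$ be the end of the long arm of $E_7$, and $b$ the central node of $D_4$. By (2.3) with $\ell=3$, the $(a,a)$ entry of $(1-Az+z^2)^{-1}$ is $1+O(z^8)$. Equation (2.4) now gives
$$V^{(6)}_{(a,b),(a,b)}=-1.\tag{4.2}$$

### The case N = 5

Let $A$ and $B$ be the adjacency matrices of $E_8$ and $A_{14}$, and let $u$ be the shift on $\mathbf Z_4$. Put
$$E(z)=(1+Az+z^2)\otimes(1+Bz+z^2)\otimes(1+uz).\tag{4.3}$$
The first factor contributes two distinct roots of unity of order 60. The second contributes two distinct 30th roots other than $\pm1$, and the third a fourth root of unity. Every such set is regular for $h=60$.

On the positive eigenvector the numbers are $q^{\pm2}$, $q^{\pm4}$ and $1$, with $q=e^{i\pi/60}$. So (4.3) is a $U(5)$ graph, and negation on $\mathbf Z_4$ is a conjugation.

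Let $a$ be the end of the long arm of $E_8$. In the three factors of $E(-z)^{-1}$, take the entries $(a,a)$, $(1,14)$ and $(0,0)$. By (2.2) and (2.3), they are
$$1+O(z^{10}),\qquad z^{13}-z^{15}+O(z^{16}),\qquad1+O(z^4).$$
Multiplying them gives
$$V^{(15)}_{(a,1,0),(a,14,0)}=-1.\tag{4.4}$$

### Even N ≥ 6

Let $N=2n$ with $n\geq3$, and let $t\ge n$ be odd. Write $X^\nu=X^\nu(1)$ for the matrices of $n$ fermions at Coxeter number $3t$. Their box has $n$ rows and $3t-n\ge2t$ columns. Let $D$ be the adjacency matrix of $D_{3t+1}$. Its Coxeter number is $6t$ and its exponents are all odd, so its eigenvalues $y+y^{-1}$ satisfy $y^{6t}=-1$.

With $\nu'$ the transposed partition, define
$$E(z)=\sum_{n\ge\nu_1\ge\nu_2\ge0}X^{\nu'}\otimes U_{\nu_1-\nu_2}(D)\,z^{\nu_1+\nu_2}.\tag{4.5}$$
The coefficients are non-negative by (c) and (2.1). By the dual Cauchy identity, the eigenvalues are
$$\prod_{i=1}^n(1+y\xi_iz)(1+y^{-1}\xi_iz).$$
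The $\xi_i$ are distinct with equal $3t$-th powers, while $y^{3t}=-y^{-3t}$. The $2n$ numbers $y^{\pm1}\xi_i$ are therefore regular for $h=6t$.

On the positive eigenvector, $y=q$ and $\xi=\{q^{2n-2},q^{2n-6},\dots,q^{2-2n}\}$, which gives the principal set. So (4.5) is a $U(2n)$ graph, with the conjugation (d) acting on the first factor.

Take the rectangle $\lambda=(2t,2t,2t)$, which lies in the box, and expand
$$s_\lambda(y\xi,y^{-1}\xi)=\sum_{\alpha\subseteq\lambda}y^{2|\alpha|-6t}\,s_\alpha(\xi)\,s_{\lambda/\alpha}(\xi).\tag{4.6}$$
The product $s_\alpha s_{\lambda/\alpha}$ has degree $|\lambda|$. By (b), its $(\emptyset,\lambda)$ matrix element is just the coefficient of $s_\lambda$ in its Schur expansion. That coefficient is $\langle s_{\lambda/\alpha},s_{\lambda/\alpha}\rangle=1$, because $\lambda/\alpha$ is an ordinary Young diagram rotated by a half-turn. (This step is the known link between rectangular Kronecker coefficients and Gaussian binomials [19].)

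Let $\pi_j$ count the partitions of $j$ contained in $\lambda$, with $\pi_{-1}=0$. The $(\emptyset,\lambda)$ block of $V^\lambda$ is then the function $\sum_j\pi_jy^{2j-6t}$ of $D$. Since $\pi_j=\pi_{6t-j}$, this block equals
$$\sum_{j=0}^{3t}(\pi_j-\pi_{j-1})\,U_{6t-2j}(D).\tag{4.7}$$

Let $a$ be the end of the long arm, so that $\ell=3t-2$. By (2.3), only $j=0$, $1$ and $3t$ contribute to the $(a,a)$ entry. Using $U_{6t-2}(D)=1$, $U_{6t}(D)=-1$ and $\pi_0=\pi_1=1$, that entry is
$$-1+(\pi_{3t}-\pi_{3t-1}).$$
By the Cayley–Sylvester formula, the bracket is the number of independent invariants of degree $2t$ of a binary cubic. The ring of these invariants is generated by the discriminant, which has degree four [20]. Since $t$ is odd there are none of degree $2t$, and
$$V^\lambda_{(\emptyset,a),(\lambda,a)}=-1.\tag{4.8}$$

Smaller partitions do not detect this failure. For any partition $\kappa$, the Kronecker expansion writes $V^\kappa$ as a non-negative combination of matrices $X^\mu\otimes U_{\nu_1-\nu_2}(D)$. Here $|\mu|=|\nu|=|\kappa|$, and $\mu$ and $\nu$ have at most $n$ and two rows respectively. By (c) and (2.1),
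$$V^\kappa\ge0\qquad\text{whenever }|\kappa|\le3t-n.\tag{4.9}$$
The bound can be made as large as desired by increasing $t$.

### Odd N ≥ 7

Write $N=2N_0\pm1$ with $N_0\ge4$ even, and apply the doubling (2.7) to the $U(N_0)$ graph just constructed.

For $N_0=4$, the box has 3 or 5 rows and at least 13 columns, so it contains $(6)$. For $N_0=2n\ge6$, it has at least 5 rows and at least $4t-1$ columns, so it contains $(2t,2t,2t)$. In both cases (2.9) carries the entry $-1$ to the doubled graph, again in the row of a vertex fixed by the conjugation.

Finally, for $N_0=2n\geq6$ the box has at least $3t-n$ columns. Equation (2.8) and property (c) then show that (4.9) also holds for the doubled graph. This completes the proof of (B).

## 5. Conclusions

For $SU(3)$, ordinary root systems suffice whenever the adjacency polynomial factorises. Equations (3.4) and (3.5) then give every intertwiner in a manifestly non-negative form, without solving cell equations. The cancellation behind them uses the fact that two of the three affine Dynkin labels can always be brought within Dorey's range. For $SU(3)$ graphs which do not factorise I have neither a proof of positivity nor a counterexample.

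For $N\ge4$, no argument using only conditions 1–3 can prove positivity, whatever geometry it invokes. For $N=6$, $N=8$ and $N\geq10$, adding the non-negativity of any fixed finite set of intertwiners does not help. The obstruction is itself visible in the root system: in (4.4) and (4.8), the entry $-1$ comes from a Coxeter orbit which has passed into the negative roots, with no positive term to cancel it.

The graphs of section four cannot describe boundary conditions, since they would give negative multiplicities in (1.1). They therefore do not conflict with the positivity of graphs known to come from conformal field theories. It remains open whether positivity follows from conditions 1–3 when the spectrum is also required to be the diagonal part of a modular invariant.
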